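\documentclass[pre,preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Inelastic collisions of three-dimensional modon solitons in plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the collision problem for two modons of the three-dimensional (3D) Hasegawa-Mima equation in the limit of a large speed ratio, for arbitrary radii, directions of motion and impact parameter. We prove that the slow modon emerges sheared by an explicit map and is no longer a modon, so that these collisions are never fully elastic. When the fast modon has a small radius $a$, the energy change of the slow one scales as $a^{6}\ln(1/a)$ for a central collision and as $a^{4}$ for a laterally offset one. Whenever this change is nonzero, the slow modon is not restored at any later time as long as the fast one survives.
\end{abstract}

\maketitle

\section{Introduction}

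Dipole vortices carry trapped fluid over long distances in magnetized plasmas and on rotating planets, and their role in transport depends on whether they outlive their collisions. The standard model for them is the Hasegawa-Mima (H-M) equation \cite{HM}, or the Charney equation \cite{Charney} in geophysics. Its two-dimensional (2D) dipole solution, the modon, is due to Larichev and Reznik \cite{LR}, and simulations have shown modons re-emerging from coaxial collisions \cite{Makino,MZ}. Spherical modons were constructed by Berestov for Rossby waves \cite{Berestov} and by Lashkin for a 3D H-M equation in plasmas \cite{Lashkin} (see also Ref.~\cite{LCEB}). On the basis of simulations, Ref.~\cite{Lashkin} reported that pure dipole modons collide fully elastically at zero impact parameter, like the solitons of integrable equations, and inelastically otherwise.

The closest rigorous results concern the Lamb dipole of the 2D Euler equation. A single dipole is stable under odd perturbations \cite{AC,LSZ,ACJQ}, and so is a train of dipoles ordered so that they never meet \cite{AJY}. For two equal dipoles approaching a mirror plane, which neither can cross, Min found an energy obstruction to the formation of an outgoing Lamb dipole \cite{Min}. We know of no analytical description of one modon passing through another.

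Here we give such a description when one modon is much faster than the other. We obtain the outgoing state explicitly, prove that it is not a pair of modons even at zero impact parameter, and find the size of the defect. Two ideas are borrowed. The permanent displacement of fluid by a passing body is Darwin's drift \cite{Darwin}, studied for tracers around dipoles by Eames and Fl\'or \cite{EF}. Invariants localized by a moving weight come from the work of Martel, Merle and Tsai on Korteweg-de Vries solitons \cite{MMT,MM}, and a comparison of fluxes related to ours appears in Ref.~\cite{AJY}.

Section II collects the equations and the modon solution. We derive the outgoing state in Sec.~III and its energy in Sec.~IV. Section V deals with arbitrarily late times, and Sec.~VI discusses the scope of the results.

\section{Model equations}

In the dimensionless variables of Ref.~\cite{Lashkin}, the 3D H-M equation for the potential $\Phi$ reads
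\begin{equation}\label{hm}
\partial_t q+\{\Phi,q\}+v_d\Phi_y=0,\qquad q=\Phi-\Delta\Phi ,
\end{equation}
where $\{f,g\}=f_xg_y-f_yg_x$, $\Delta$ is the 3D Laplacian, and $v_d\neq0$ is the drift velocity. Thus $q-v_dx$ is carried by the incompressible velocity $(-\Phi_y,\Phi_x,0)$. We have $\Phi=G*q$ with $G=e^{-r}/4\pi r$, so that
\begin{equation}\label{ell}
\|\nabla\Phi\|_2+\|\nabla\Phi\|_6\le C\|q\|_2,\qquad
\|\nabla\Phi\|_\infty\le C\|q\|_\infty .
\end{equation}
Here $\|\cdot\|_p$ is the $L^p$ norm, and $C,c$ denote positive constants independent of the parameters being sent to a limit.

For $q\in L^2\cap L^\infty$ the velocity is log-Lipschitz, and the standard construction of Yudovich \cite{Yudovich} gives a global solution transported by a volume-preserving flow. We work with such solutions. For them $\|q\|_\infty$ grows at most as $e^{Ct}$, and
\begin{equation}
E[q]=\int\Phi q\,d\mathbf r,\qquad Z[q]=\int q^2\,d\mathbf r
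\end{equation}
are conserved. The first is the energy, and the second is the sum of the energy and the enstrophy.

The ground state modon of radius $a$ and velocity $u$ along $y$, where $v_d/u<1$, is \cite{Lashkin}
\begin{equation}\label{modon}
\Phi=uxf(r),\qquad q=uxg(r),\qquad
g=\frac{v_d}{u}f+\frac{\varkappa^2+k^2}{a^2}\max(f-1,0),
\end{equation}
with coordinates measured from its center, and
\begin{equation}\label{f}
f(r)=\begin{cases}
\displaystyle 1+\frac{\varkappa^2}{k^2}\left[1-\frac{j(kr/a)}{j(k)}\right], & r\le a,\\[8pt]
\displaystyle \frac{a^3(1+\varkappa r/a)}{r^3(1+\varkappa)}\,e^{-\varkappa(r/a-1)}, & r\ge a .
\end{cases}
\end{equation}
Here $\varkappa=a\sqrt{1-v_d/u}$, $j(s)=(\sin s-s\cos s)/s^3$, and $k$ is the smallest positive root of
\begin{equation}\label{root}
\frac{j'(k)}{k\,j(k)}=\delta\equiv\frac{\varkappa^2+3\varkappa+3}{\varkappa^2(\varkappa+1)} .
\end{equation}
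The left side equals $\sum_n2/(k^2-s_n^2)$, where $s_n$ are the positive zeros of $j$, and it decreases strictly between its poles. Hence $k$ is analytic in $\varkappa>0$ and lies between $s_1\approx4.49$ and the first positive zero of $j'$. It follows that $f$ is positive and strictly decreasing, with $f(a)=1$. Both $\nabla f$ and $g$ are Lipschitz continuous and decay exponentially.

\section{Collisions between modons}

Let $q_1$ be a modon of velocity $U$ and radius $a_1$, centered at $(0,Ut,0)$. Let $q_2$ be the profile of a modon of velocity $u_2$ and radius $a_2$, centered at $(x_0,0,z_0)$. Equation (\ref{hm}) is unchanged when $y$, $\Phi$ and $v_d$ all change sign, so we take $U>0$ and allow either sign of $v_d$. The collision is head-on for $u_2<0$ and overtaking for $u_2>0$. The initial condition is
\begin{equation}\label{ini}
q=q_1+q_2+h\quad\text{at }t=-L/U,\qquad \|h\|_\infty\le1,
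\end{equation}
where $h$ is an arbitrary small error ($h=0$ in Ref.~\cite{Lashkin}). We examine the solution at $t=L'/U$ in the limit
\begin{equation}\label{lim}
U,L,L'\to\infty,\qquad \|h\|_2\to0,\qquad L,L'\le\gamma\ln U ,
\end{equation}
with $v_d$, $a_1$ and $q_2$ fixed. The constant $\gamma\in(0,1]$ is chosen below.

As $U\to\infty$ we have $\varkappa_1\to a_1$. We denote the limits of $\Phi_1/U$ and $q_1/U$ by $\Phi_*=xf_*(r)$ and $q_*$. By Eq.~(\ref{modon}), $q_*$ vanishes outside the ball $B=\{r\le a_1\}$. In the frame of the fast modon the limiting stream function is $\psi=\Phi_*-x$, and its flow leaves $B$ invariant. Outside $B$ a particle moves toward negative $y$ with speed
\begin{equation}\label{speed}
1-\partial_x\Phi_*=1-f_*+x^2|f_*'|/r>0 .
\end{equation}
For $X\ne0$ the exterior streamline $x(1-f_*)=X$ is therefore a graph $x=x(y;X,z)$, and $x\to X$ as $y\to\pm\infty$. A particle that travels along it is displaced in the laboratory frame, in the $y$ direction, by
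\begin{equation}\label{d}
d(X,z)=\int_{-\infty}^{\infty}\frac{\partial_x\Phi_*}{1-\partial_x\Phi_*}\,dy
=\frac{\partial}{\partial X}\int_{-\infty}^{\infty}[x(y;X,z)-X]\,dy .
\end{equation}
The drift $d$ is even in $X$, continuous for $X\neq0$, and tends to zero at infinity. It is not constant, because the last integral is positive for $X>0$ and vanishes as $X\to\infty$. We define
\begin{equation}\label{plus}
q^+(x,y,z)=q_2\bigl(x,\,y-d(x,z),\,z\bigr).
\end{equation}

We now show that the slow modon is indeed displaced like a tracer. Put $\epsilon=1/U$, $w=q-q_1$ and $\phi=G*w$. In the frame of the fast modon, with the time $\tau=Ut+L$, Eq.~(\ref{hm}) gives exactly
\begin{gather}\label{w}
\partial_\tau w+\{\psi+\xi,w\}=-\{\phi,q_*\}+R,\\
\xi=\epsilon\Phi_1-\Phi_*+\epsilon\phi,\qquad
R=-\{\phi,\epsilon q_1-q_*\}-\epsilon v_d\phi_y .\nonumber
\end{gather}
The profiles are continuous across the fixed sphere $r=a_1$ and depend smoothly on $\varkappa_1=a_1+O(\epsilon)$ on either side of it. Hence the gradients of $\epsilon\Phi_1-\Phi_*$ and $\epsilon q_1-q_*$ are uniformly $O(\epsilon)$, and the right side of Eq.~(\ref{w}) is at most $C|\nabla\phi|$ in modulus. Integration along trajectories, Eq.~(\ref{ell}) and Gronwall's inequality yield
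\begin{equation}\label{gron}
\|w\|_2+\|w\|_\infty\le Ce^{C\tau},\qquad
\|\nabla\xi\|_\infty+\|R\|_2\le C\epsilon e^{C\tau}.
\end{equation}

Let $\tilde q$ be a smooth compactly supported approximation of $q_2$. Let $w_0$ solve $\partial_\tau w_0+\{\psi,w_0\}=0$ with $\tilde q$ in place of the initial value $q_2+h$. Since $\nabla\psi$ is Lipschitz, $\|\nabla w_0\|_2\le\tilde Ce^{C\tau}$, where only the prefactor $\tilde C$ depends on $\tilde q$. The difference $w_1=w-w_0$ obeys
\begin{equation}
\partial_\tau w_1+\{\psi+\xi,w_1\}=-\{\phi,q_*\}+R-\{\xi,w_0\}.
\end{equation}
The last two sources have $L^2$ norm at most $\tilde C\epsilon e^{C\tau}$. The first is not small, but it vanishes outside $B$. A trajectory of $\psi+\xi$ that meets $B$ stays within $C\epsilon e^{C\tau}$ of $B$ afterwards, as Gronwall's inequality shows on comparing it with the trajectory of $\psi$ from the same point.

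We choose $\gamma$ so that every factor $e^{C\tau}$ above is at most $U^{1/4}$ for $\tau\le2\gamma\ln U$. For large $U$ the first source then contributes nothing in $r>2a_1$, and
\begin{equation}\label{passive}
\|w-w_0\|_{L^2(r>2a_1)}\le\|q_2-\tilde q\|_2+\|h\|_2+\tilde CU^{-3/4}.
\end{equation}

In the laboratory frame at $t=L'/U$ we have $w_0=\tilde q\circ S_{LL'}^{-1}$, where $S_{LL'}$ is the volume-preserving displacement map of the flow $\psi$. Consider a fixed initial point with $x\ne0$. As $L,L'\to\infty$, its streamline label $X$ tends to $x$, and its displacement is the first integral in Eq.~(\ref{d}) over an interval that exhausts the $y$ axis. Hence $S_{LL'}$ converges almost everywhere to the volume-preserving shear $S(x,y,z)=(x,y+d(x,z),z)$. By dominated convergence $w_0\to\tilde q\circ S^{-1}$ against test functions. The $L^2$ norms are equal, so the convergence is strong. Letting $\tilde q\to q_2$ in Eq.~(\ref{passive}), we arrive at the scattering law.

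\emph{In the limit (\ref{lim}), the solution at $t=L'/U$ satisfies}
\begin{equation}\label{main}
\|q-q_1\|_2+\|q-q_1\|_\infty\le U^{1/2},\qquad
\|q-q_1-q^+\|_{L^2(|\mathbf r-Ut\hat{\mathbf y}|>2a_1)}\to0 .
\end{equation}

Thus the fast modon comes through with a relative error $O(U^{-1/2})$, and the slow one is left in the state $q^+$. We used only that $q_2\in L^2\cap L^\infty$. The law (\ref{main}) therefore also holds when the slow modon is excited, or carries the radially symmetric and $z$-antisymmetric parts of Ref.~\cite{Lashkin}.

All these modons are even about some plane $y=b$. For $q_2$ of the form (\ref{modon}), $q^+$ is not. On almost every line parallel to the $y$ axis it is a nonzero function even about $y=d(x,z)$. A nonzero square integrable function cannot be even about two points, and $d$ is not constant. The distance from $q^+$ to the functions even about $y=b$ is thus positive. It is continuous in $b$ and tends to $\|q^+\|_2/\sqrt2$ as $|b|\to\infty$, so it has a positive lower bound. \emph{For all radii and impact parameters, $q^+$ lies at a positive $L^2$ distance from the whole family of modons.}

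\section{Energy loss of the slow modon}

From now on $q_2$ has the form (\ref{modon}). The shear preserves $Z$ but changes the energy by
\begin{equation}
D=E[q_2]-E[q^+].
\end{equation}
We write $\mathbf s=(x,z)$ and first take $x_0=0$, with any $z_0$. Then $q_2$ and $q^+$ are odd in $x$, and
\begin{gather}
E[q^+]=2\iint_{x,x'>0}N\bigl(d(\mathbf s)-d(\mathbf s')\bigr)\,d\mathbf s\,d\mathbf s',\\
N(l)=\iint q_2(\mathbf s,y)\,G_-(y-y'+l)\,q_2(\mathbf s',y')\,dy\,dy',\nonumber
\end{gather}
where $G_-(y)=G(x-x',y,z-z')-G(x+x',y,z-z')$. The same formula with $N(0)$ gives $E[q_2]$.

Since $G$ is a decreasing and strictly convex function of $r^2$, $G_-$ is a positive, strictly decreasing function of $|y|$. If $0<v_d/u_2<1$, the same is true of $q_2/u_2$ for $x>0$, by Eq.~(\ref{modon}). The strict Riesz rearrangement inequality (Ref.~\cite{LL}, Theorem 3.9) says that such a triple integral is largest only when the profiles have a common center, that is, $N(l)<N(0)$ for $l\ne0$. As $d$ is not constant, $D>0$.

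At fixed $a_2$, $q_2/u_2$ is an analytic $L^2$-valued function of $\varkappa_2>0$, and $D$ is a bounded quadratic form in $q_2$. So $D/u_2^2$ is analytic in $\varkappa_2$. It is positive for $\varkappa_2<a_2$, and its zeros are therefore isolated. \emph{For $x_0=0$ and arbitrary radii, $D>0$ if $v_d/u_2>0$. If $v_d/u_2<0$, then $D\ne0$ outside a discrete set of velocities $u_2$.}

Next we compute $D$ for a fast modon of small radius $a=a_1\le1$, with any $x_0$. Put $X=\rho\cos\theta$ and $z=\rho\sin\theta$. For $r\ge a$, Eq.~(\ref{f}) gives
\begin{equation}
f_*\le a^3/r^3,\qquad |f_*'|\ge3f_*/r,\qquad
|\partial_x\Phi_*|\le Ca^3r^{-3}e^{-r/2}.
\end{equation}
On a streamline $|x|\ge|X|$. Where $r\ge2a$, the speed (\ref{speed}) is at least $7/8$ and $|x|\le8|X|/7$. This gives the first of the bounds
\begin{equation}\label{bounds}
|d|\le Ca^3\rho^{-2}e^{-\rho/2}\quad(\rho\ge2a),\qquad
|d|\le Ca\,(a/|X|)^{1/3}\quad(\rho\le2a).
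\end{equation}
For the second, the range $|y|\ge2a$ contributes $O(a)$ to Eq.~(\ref{d}), and in the remaining range $r\le4a$. There the speed is at least $c(r^2-a^2+x^2)/a^2\ge c|y^2+z^2-a^2|/a^2$. It is also at least $X/x+cx^2/a^2\ge c(|X|/a)^{2/3}$. With $y_*=\sqrt{\max(a^2-z^2,0)}$, the integrand is thus bounded by
\[
C\left[(|y|-y_*)^2/a^2+(|X|/a)^{2/3}\right]^{-1},
\]
and integration over $y$ gives the second bound.

Rescaling Eq.~(\ref{d}) by $a$ or by $\rho$ and using dominated convergence, we find
\begin{equation}\label{limits}
\frac{d(a\mathbf s)}{a}\to d_0(\mathbf s)\quad(a\to0),\qquad
\frac{\rho^2d}{a^3}\to-2\cos2\theta\quad\left(\frac a\rho\to0,\ \rho\to0\right).
\end{equation}
Here $d_0$ is the drift (\ref{d}) for the profile $f_*=r^{-3}$ outside the unit ball. The second limit is uniform in $\theta$ and follows from $\int\partial_x(x/r^3)\,dy=2(z^2-x^2)/(x^2+z^2)^2$. By these relations, the universal number $c_0=\int d_0^2\,d\mathbf s$ is finite and positive.

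Let $\rho_2$ be the distance from $\mathbf s$ to $(x_0,z_0)$. On the line through $\mathbf s$ parallel to the $y$ axis we define
\begin{equation}\label{W}
A(l)=\int f_2(y)g_2(y-l)\,dy,\qquad
W(\rho_2)=-A''(0)=\int\partial_yf_2\,\partial_yg_2\,dy .
\end{equation}
The function $W$ is continuous. The function $A$ is even, and $A''$ and its Lipschitz constant are $O(e^{-c\rho_2})$. Expanding the quadratic form $E$, we have
\begin{gather}\label{exp}
D=2u_2^2\int(x-x_0)^2[A(0)-A(d)]\,d\mathbf s-E[q^+-q_2],\\
\left|2[A(0)-A(d)]-Wd^2\right|\le Ce^{-c\rho_2}d^2\min(1,|d|).\label{rem}
\end{gather}
The $L^2$ norm of $q^+-q_2$ on this line is at most $H(\mathbf s)=C|x-x_0|\,|d|\,e^{-c\rho_2}$. The kernel $\int G\,dy=K_0(|\mathbf s|)/2\pi$ belongs to $L^{3/2}(\mathbb R^2)$, so Young's inequality, first in $y$ and then in $\mathbf s$, gives $E[q^+-q_2]\le C\|H\|_{3/2}^2$.

If $x_0\ne0$, Eq.~(\ref{bounds}) gives $\|H\|_{3/2}^2=O(a^{14/3})$. After the substitution $\mathbf s\to a\mathbf s$, dominated convergence shows that the remainder (\ref{rem}) contributes $o(a^4)$ and gives the limit of the main term.

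If $x_0=0$, both $\|H\|_{3/2}^2$ and the contribution of the remainder are $O(a^6)$. In the main term $u_2^2\int x^2Wd^2\,d\mathbf s$, the regions $\rho<Ma$ and $\rho>1/M$ contribute $O(a^6)$ for each fixed $M$. Between them we use the second limit in Eq.~(\ref{limits}) and $\int_0^{2\pi}4\cos^2\theta\cos^22\theta\,d\theta=2\pi$, and then let $M\to\infty$.

\emph{As $a_1\to0$, the energy loss is}
\begin{equation}\label{law}
D=\begin{cases}
2\pi u_2^2\,[\,W(|z_0|)+o(1)\,]\;a_1^6\ln(1/a_1), & x_0=0,\\[4pt]
c_0u_2^2x_0^2\,\bigl[\,W\bigl(\sqrt{x_0^2+z_0^2}\,\bigr)+o(1)\bigr]\;a_1^4, & x_0\ne0 .
\end{cases}
\end{equation}
The squared distortion $\|q^+-q_2\|_2^2\le\|H\|_2^2$ is bounded by the same powers of $a_1$.

If $v_d/u_2>0$, then $W>0$ everywhere, because $f_2$ and $g_2$ both decrease. For a central collision, $x_0=z_0=0$, the coefficient is positive for either sign of $v_d/u_2$. To see this we drop the index 2 and use Eq.~(\ref{modon}) to write
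\[
\frac{a^2}{2}W(0)>k^2\int_0^af'^2dr-\varkappa^2\int_a^\infty f'^2dr
\ge\frac{k^2[f(0)-1]^2}{a}-\frac{a\varkappa f'(a)^2}{2}.
\]
We have used the Schwarz inequality and the fact that $|f'|e^{\varkappa r/a}$ decreases for $r>a$. Since $j(0)=1/3$ and $j(k)<0$, the right side is at least $\varkappa^4[2-9\varkappa j'(k)^2]/[18ak^2j(k)^2]$.

It remains to check that $\varkappa j'(k)^2\le2/9$. The quantity $-kj'(k)$ is the spherical Bessel function of order 2, so $|j'(k)|\le1/k<1/4$, which suffices for $\varkappa\le3$. For $\varkappa\ge3$ we have $\delta\le2/\varkappa$ and $|kj(k)|\le(1+k)/k^2<1/3$. Equation (\ref{root}) then gives $\varkappa j'(k)^2\le4/27$. Hence $W(0)>0$ for every modon (\ref{modon}).

\section{Evolution after the collision}

The law (\ref{main}) describes the state just after the collision, and one might expect the slow modon to relax back to its original shape later. We show that this cannot happen if $D\ne0$ and the fast modon survives. Set
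\[
t_0=\gamma U^{-1}\ln U,\qquad t_*=30\,U^{-1}\ln U,\qquad \sigma=\gamma/200,
\]
and let $t_1\ge t_*$ be any time, however large, such that
\begin{equation}\label{wake}
|\nabla\Phi|\le\sigma U\quad\text{for }y\le Ut/2,\quad t_0\le t\le t_1 .
\end{equation}
This is all that we require of the fast modon. For large $U$ it holds whenever $\nabla\Phi$ stays within $\sigma U/2$ of the field of that modon, centered anywhere in $y\ge3Ut/4$.

We isolate the wake by the weight
\begin{equation}
\chi=\left[1+e^{(y-Ut/4)/2}\right]^{-1},\qquad m=-\chi_y=\chi(1-\chi)/2,
\end{equation}
and define
\[
Z_\chi=\int\chi q^2d\mathbf r,\qquad E_\chi=\int\chi\Phi q\,d\mathbf r,\qquad F=\int mq^2d\mathbf r .
\]
Let $\nu$ be any of $\chi^{1/2}$, $m^{1/2}$ and $m^{-1/2}$. Then $|\nabla\ln\nu|\le1/4$. Since $e^{r/4}(G+|\nabla G|)$ belongs to $L^1\cap L^{6/5}$, Young's inequality gives, for any function $v$,
\begin{equation}\label{young}
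\|\nu\,G*v\|_p+\|\nu\,\nabla G*v\|_p\le C\|\nu v\|_2,\qquad p=2,3 .
\end{equation}

From Eq.~(\ref{hm}), after integration by parts,
\begin{equation}
\dot Z_\chi=\int m\left(\frac U4-\Phi_x\right)q^2d\mathbf r
-v_d\int m\left(\Phi^2+|\nabla\Phi|^2-2\Phi_y^2\right)d\mathbf r .
\end{equation}
The last term is $O(F)$ by Eq.~(\ref{young}). For $y\le Ut/2$ we bound $\Phi_x$ by Eq.~(\ref{wake}). For $y>Ut/2$ we use $m\le e^{-Ut/8}$, $\|q\|_2\le CU$ and $\|\nabla\Phi\|_\infty\le CUe^{Ct}$. For large $U$ and $t_*\le t\le t_1$ this gives
\begin{equation}\label{mono}
\dot Z_\chi\ge UF/8-U^3e^{-Ut/10}.
\end{equation}
The time integral of the last term is at most $10/U$.

For the energy we put $\Theta=G*(\chi q)-\chi\Phi=-G*(2m\Phi_y+m_y\Phi)$. Then
\begin{equation}
\dot E_\chi=\int\left[\frac U4m\Phi q+q\{\Phi,\Theta\}-2mq\Phi\Phi_x
-v_d\left(m\Phi^2+\Theta\Phi_y\right)\right]d\mathbf r .
\end{equation}
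By Eq.~(\ref{young}), the $L^2$ and $L^3$ norms of $m^{1/2}\Phi$, $m^{1/2}\nabla\Phi$, $m^{-1/2}\Theta$ and $m^{-1/2}\nabla\Theta$ are $O(F^{1/2})$. In the cubic terms we apply H\"older's inequality with exponents $2,6,3$ and use $\|\nabla\Phi\|_6\le CU$. Thus $|\dot E_\chi|\le CUF$. Together with Eq.~(\ref{mono}), this yields
\begin{equation}\label{key}
|E_\chi(t_1)-E_\chi(t_*)|\le C\left[Z_\chi(t_1)-Z_\chi(t_*)\right]+o(1),
\end{equation}
uniformly in $t_1$. The wake can therefore change its energy only by gaining $Z$.

We next carry the result of Sec.~III from $t_0$ to $t_*$. Take $L'=\gamma\ln U$ in Eq.~(\ref{main}). At $t=t_0$ we have $q\to q^+$ in $L^2(y\le L'/2)$ and $|q|\le2U^{1/2}$ there, since $q_1$ is exponentially small far from its core. By Eq.~(\ref{wake}), a particle in this half-space moves by at most $\sigma Ut_*<L'/4$ during $t_0\le t\le t_*$. Every particle found in $y\le L'/4$ during this interval has thus stayed in $y\le L'/2$ since $t_0$. Conservation of $q-v_dx$ then gives $|q|\le3U^{1/2}$ for $y\le L'/4$, while $|q|\le CU$ elsewhere. Hence
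\[
|\nabla\Phi|\le CU^{1/2}+CUe^{-L'/16}\quad\text{for }y\le L'/8 .
\]
Multiplied by $t_*$, this bound tends to zero. So the flow map from $t_0$ to $t_*$ and its inverse tend to the identity uniformly on bounded sets. It follows that $\chi^{1/2}q(t_*)\to q^+$ against test functions, and in particular
\begin{equation}\label{lsc}
\liminf Z_\chi(t_*)\ge Z[q^+]=Z[q_2].
\end{equation}

Now suppose that the slow modon is restored. By this we mean that, along some sequence of collisions in the limit (\ref{lim}), there are times $t_1$ satisfying Eq.~(\ref{wake}) and translates $\bar q_2$ of $q_2$ such that $q(t_1)-\bar q_2\to0$ in $L^2(y<Ut_1/2)$. In the rest of space $\chi\le U^{-15/4}$ and $\|q\|_2\le CU$, so $\|\chi^{1/2}(q(t_1)-\bar q_2)\|_2\to0$. Equations (\ref{lsc}) and (\ref{mono}) now give
\[
Z[q_2]-o(1)\le Z_\chi(t_*)\le Z_\chi(t_1)+o(1)
=\int\chi\bar q_2^{\,2}d\mathbf r+o(1)\le Z[q_2]+o(1).
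\]
All these quantities therefore tend to $Z[q_2]$. This has three consequences: the right side of Eq.~(\ref{key}) tends to zero, $\int(1-\chi)\bar q_2^{\,2}d\mathbf r\to0$ at $t=t_1$, and $\chi^{1/2}q(t_*)\to q^+$ strongly in $L^2$.

By Eq.~(\ref{young}), $E_\chi$ is a quadratic form uniformly bounded in the norm $\|\chi^{1/2}q\|_2$. Hence $E_\chi(t_1)\to E[q_2]$ and $E_\chi(t_*)\to E[q^+]$, and Eq.~(\ref{key}) forces $D=0$. We have proved the following.

\emph{Let $D\ne0$. There is $\eta>0$ such that, for all sufficiently large $U$ and $L\le\gamma\ln U$ and sufficiently small $\|h\|_2$,}
\begin{equation}
\inf_{\mathbf b}\|q(t_1)-q_2(\,\cdot-\mathbf b)\|_{L^2(y<Ut_1/2)}\ge\eta
\end{equation}
\emph{at every time $t_1\ge t_*$ up to which Eq.~(\ref{wake}) holds.}

\section{Discussion and conclusions}

We have found the outcome of a collision between 3D modons of very different speeds. The fast modon passes through, and the slow one is sheared by the drift (\ref{d}). The result is never a modon, whatever the radii, directions and impact parameter. Full elasticity is therefore not a general property of zero-impact collisions, and in this respect modons differ from the solitons of integrable equations.

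The defect can nevertheless be very small. By Eq.~(\ref{law}), a small fast modon does far less damage in a central collision than in a laterally offset one, because it displaces fluid mainly near its path, and $q_2$ vanishes on the plane $x=x_0$. This agrees qualitatively with the contrast between the two cases seen in the simulations of Ref.~\cite{Lashkin}.

The results have two limitations. First, they are asymptotic in $U$, with a threshold that we have not computed, and in Eq.~(\ref{law}) the limit $U\to\infty$ precedes $a_1\to0$. They do not decide the particular runs of Ref.~\cite{Lashkin}, and collisions at comparable speeds remain open. Second, we have proved that the fast modon survives only over a distance $\gamma\ln U$. For later times Sec.~V gives an alternative when $D\neq0$: either the fast modon is disrupted so strongly that Eq.~(\ref{wake}) fails, or the slow modon is never restored. In neither case do both modons leave the collision intact.

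\end{document}
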